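# A short proof of regularity and global existence for the planar Ericksen–Leslie system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the regularity and existence theorems of Huang, Lin and Wang for the Ericksen–Leslie system in the plane. The pair $(u,\nabla d)$ solves a strongly parabolic system. One linear energy estimate for this system gives regularity of every order, with no smallness assumption. Existence follows by Fourier truncation in the energy space. Two clauses of the original statements are false as printed, and we correct them. A third, that bubble centres stay bounded, is not established by the original proof, and we obtain it only in part.

## 1. Introduction

### 1.1. The system

Let $u$ be a planar velocity field, $P$ a pressure, and $d$ a map into $\mathbb S^2$. Write $(\nabla u)_{ij}=\partial_iu_j=A_{ij}+\Omega_{ij}$, with $A$ symmetric and $\Omega$ skew. These matrices act on $\mathbb R^3$ after extension by zero. Put $(\operatorname{div}\sigma)_j=\partial_i\sigma_{ij}$, $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$, and
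$$\tau=\Delta d+|\nabla d|^2d,\qquad N=d_t+u\cdot\nabla d-\Omega d .$$
The Ericksen–Leslie system is
$$
\begin{aligned}
&u_t+\operatorname{div}(u\otimes u+\nabla d\odot\nabla d)+\nabla P=\operatorname{div}\sigma^L,\qquad \operatorname{div}u=0,\\
&N=\gamma\tau-\kappa\big(Ad-(d\cdot Ad)d\big),
\end{aligned}\tag{1}
$$
where $\gamma=1/|\lambda_1|$, $\kappa=\lambda_2/\lambda_1$ and, for $i,j\in\{1,2\}$,
$$\sigma^L_{ij}=\mu_1(d\cdot Ad)d_id_j+\mu_2N_id_j+\mu_3d_iN_j+\mu_4A_{ij}+\mu_5(Ad)_id_j+\mu_6d_i(Ad)_j .$$
Throughout we make the assumptions of [HLW]:
$$\lambda_1=\mu_2-\mu_3<0,\qquad \lambda_2=\mu_5-\mu_6=-(\mu_2+\mu_3),\qquad \mu_4>0,$$
$$\alpha:=\mu_1-\lambda_2^2/\lambda_1\ge0,\qquad \beta:=\mu_5+\mu_6+\lambda_2^2/\lambda_1\ge0 .$$

Set $U=(u,\nabla d)$ and $\mathcal E=L^\infty_tL^2_x\cap L^2_tH^1_x$. A distributional solution on $O\times(0,T)$ is *suitable* if $U\in\mathcal E$ and $P\in L^2$ there. For a *weak solution* of the Cauchy problem, the first equation is tested only against divergence-free fields.

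### 1.2. Results

**Theorem A.** *Let $O\subset\mathbb R^2$ be a domain, let $T<\infty$, and let $(u,d,P)$ be suitable on $O\times(0,T)$.*

*(a) All spatial derivatives of $u$ and $d$ exist and are continuous on $O\times(0,T]$. On each compact subset, their $C^{1/2}$ norms are bounded in terms of $\|U\|_{\mathcal E}$ and $\|P\|_{L^2}$.*

*(b) If $O=\mathbb R^2$, or if $\partial_t^jP\in L^2_{\rm loc}(O\times(0,T])$ for all $j$, then $(u,d)\in C^\infty(O\times(0,T])$. If $O=\mathbb R^2$, each space-time derivative is bounded on $\mathbb R^2\times[\delta,T]$ in terms of $\delta>0$, $T$ and $\|U\|_{\mathcal E}$.*

A *bubble* is a nonconstant smooth harmonic map $\mathbb R^2\to\mathbb S^2$ of finite energy. Given $x_m,t_m,r_m$, define the rescaled solutions
$$u_m(x,t)=r_mu(x_m+r_mx,t_m+r_m^2t),\qquad d_m(x,t)=d(x_m+r_mx,t_m+r_m^2t).\tag{2}$$

**Theorem B.** *Let $u_0\in L^2(\mathbb R^2)$ be divergence free. Let $d_0:\mathbb R^2\to\mathbb S^2$ satisfy $d_0-e_0\in H^1$ for some $e_0\in\mathbb S^2$. Put $E_0=\int|u_0|^2+|\nabla d_0|^2$. There is a global weak solution with these data such that*
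$$U\in L^\infty(0,\infty;L^2),\qquad \nabla u\in L^2(0,\infty;L^2),\qquad d-e_0\in L^\infty(0,T;H^1)\quad\text{for all }T<\infty.$$
*There are times $0=T_0<T_1<\dots<T_L<T_{L+1}=\infty$, with $L\le E_0/8\pi$, for which the following hold.*

*(i) The solution is smooth on each $\mathbb R^2\times(T_i,T_{i+1})$.*

*(ii) The times $T_1,\dots,T_L$ are exactly the times $T\in(0,\infty)$ at which*
$$\liminf_{t\uparrow T}\ \max_x\int_{B_r(x)}|U(t)|^2\ge8\pi\qquad\text{for all }r>0.\tag{3}$$
*For $1\le i\le L$, every sequence $t_m\uparrow T_i$ has a subsequence for which there are $r_m\downarrow0$, $x_m\to x_0\in\mathbb R^2\cup\{\infty\}$ and a bubble $\omega$ with $(u_m,d_m)\to(0,\omega)$ in $C^\infty_{\rm loc}(\mathbb R^2\times(-\infty,0])$.*

*(iii) $d_t,\nabla^2d\in L^2(\mathbb R^2\times(T_i,T))$ whenever $T_i<T<T_{i+1}$.*

*(iv) There are $t_k\uparrow\infty$ and a smooth harmonic map $d_\infty$ of finite energy such that $u(t_k)\to0$ in $H^1(\mathbb R^2)$, $d(t_k)\to d_\infty$ in $L^2_{\rm loc}$, and $\nabla d(t_k)\rightharpoonup\nabla d_\infty$ in $L^2(\mathbb R^2)$. Moreover, for finitely many points $y_j$ and positive integers $m_j$,*
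$$|\nabla d(t_k)|^2dx\rightharpoonup|\nabla d_\infty|^2dx+8\pi\sum_j m_j\delta_{y_j}.$$

*(v) If $(d_0)_3\ge0$ or $E_0\le8\pi$, then $L=0$ and $(u,d)(t_k)\to(0,d_\infty)$ in $C^\infty_{\rm loc}(\mathbb R^2)$.*

These correspond to Theorems 1.3 and 1.4 in the arXiv version of [HLW]. Three clauses printed there are amended.

1. **Smoothness in time.** [HLW] asserts joint smoothness for every $O$, with no condition on $P$. This is false (Example 1). Our condition is necessary, up to adding a function of $t$ to $P$, because $\nabla P$ is smooth whenever $(u,d)$ is.

2. **Norms on an infinite time interval.** [HLW] writes $u\in L^2(0,\infty;H^1)$, $d-e_0\in L^\infty(0,\infty;H^1)$, and weak $H^1(\mathbb R^2)$ convergence in (iv). These must be read as statements about gradients, as above. With the full $H^1$ norm they are false (Example 2).

3. **Location of the bubble.** [HLW] states (ii) with $x_0\in\mathbb R^2$. Its proof chooses $x_m$ by nearly maximizing the local energy over the whole plane, and does not show that $x_m$ is bounded. I do not prove this either, and here I fall short of the printed statement. Proposition 4 shows that every singular point in $\mathbb R^2$ does carry a bubble, with convergence of all spatial derivatives.

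### 1.3. Previous work and what is new

The model for Theorem B is Struwe's theorem on harmonic map flow [St]. Lin–Lin–Wang [LLW] and Hong [H] extended it to the simplified liquid crystal system. Hong–Xin [HX] treated general Oseen–Frank energies. With the Leslie stress, global weak solutions are due to Huang–Lin–Wang [HLW] and, independently, Wang–Wang [WW], who also allow general Oseen–Frank energies. Li–Titi–Xin [LTX] proved uniqueness. Hieber–Prüss [HP] treat strong solutions by quasilinear parabolic theory.

Both [HLW] and [WW] use local well-posedness in high Sobolev spaces (see [WZZ]), a local energy inequality, and higher-order estimates under a smallness condition. The only earlier proof of interior regularity that I know is in [HLW]. It combines a decay lemma proved by blow-up, a regularity theory for the limiting linear system, Riesz potential estimates in Morrey spaces, and a term-by-term cancellation argument at each order.

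Three short arguments replace all of these ingredients.

- **One linear lemma gives regularity.** We check the Leslie cancellation once, as pointwise coercivity of a system for $U$. Testing with $-\Delta(1-\varepsilon\Delta)^{-1}$ of the unknown then gains a derivative directly from the energy class.
- **Solutions are constructed directly from energy data.** The same coercivity bounds the Fourier truncations.
- **Bubbles come from using $\int\|\nabla d\|_4^4\,dt$ as a clock.** This produces a bubble along a subsequence of *every* sequence $t_m\uparrow T_i$.

The last argument proves the lower limit in (3), where the argument of [HLW] gives an upper limit. We also prove the $L^2$ decay of $u(t_k)$, which is asserted there without proof.

Several ideas are borrowed. The rewriting (4) of the stress appears in [WZZ, LTX]. Smoothing by $(1-\Delta)^{-1}$ is used for uniqueness in [LTX]. Lei–Li–Zhang [LLZ] combine $\|\nabla d\|_4^4$ with compactness for the simplified system. Splitting data into a smooth part and a small part is classical for Navier–Stokes. The proof of (iv) uses a form of Schonbek's Fourier splitting [Sc].

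### 1.4. Tools

We write $\|\cdot\|_p$ for the $L^p(\mathbb R^2)$ norm, $\|\cdot\|=\|\cdot\|_2$, and $\|\cdot\|_{L^p}$ for space-time norms. For real $n>0$, $J_n$ is the Fourier projection onto $\{|\xi|\le n\}$. Constants may depend on the $\mu_i$.

We use the Aubin–Lions lemma, interior $L^2$ estimates for $\Delta$, and Ladyzhenskaya's inequality $\|f\|_4^2\le C\|f\|\|\nabla f\|$. The last gives $\mathcal E\subset L^4$ on $\mathbb R^2$, and locally on any domain. For Theorem B we also use two classical facts about harmonic maps, as [HLW] does.

**(H1)** [SU, EW] A bubble extends to a holomorphic or antiholomorphic map of the Riemann sphere. Hence its image is dense, and $\int|\nabla\omega|^2$ is a positive integer multiple of $8\pi$.

**(H2)** [Q, DT]; see [WWZ] for the local form. Let $d_k:\mathbb R^2\to\mathbb S^2$ be smooth, with $\|\nabla d_k\|$ bounded and $\|\tau(d_k)\|\to0$. A subsequence converges weakly in $H^1_{\rm loc}$ to a smooth harmonic map $d_\infty$, and
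$$|\nabla d_k|^2dx\rightharpoonup|\nabla d_\infty|^2dx+\sum_{j=1}^l\theta_j\delta_{y_j}$$
as Radon measures. Each $\theta_j$ is a finite sum of energies of bubbles.

## 2. A parabolic system for $U$

For a suitable solution, the director equation gives $d_t\in L^2_{\rm loc}$, so the following algebra is valid almost everywhere.

Fix $0\le\chi\in C_c^\infty(\mathbb R^3)$ with $\chi=1$ on $\mathbb S^2$. For $y\in\mathbb R^3$ and $2\times2$ matrices $G=A+\Omega$ and $G'=A'+\Omega'$, define
$$\Gamma(y)G=\chi(y)\big[\Omega y-\kappa\big(|y|^2Ay-(y\cdot Ay)y\big)\big],$$
$$M(y)G:G'=\chi(y)\big[\alpha(y\cdot Ay)(y\cdot A'y)+\beta\,Ay\cdot A'y\big].$$
Then $M(y)\ge0$ and $y\cdot\Gamma(y)G=0$ for all $y$.

With $G=\nabla u$, the relations among the coefficients give
$$\sigma^L:G'=\mu_4A:A'+\mu_1(d\cdot Ad)(d\cdot A'd)+(\mu_5+\mu_6)Ad\cdot A'd-\lambda_2N\cdot A'd+(\lambda_1N+\lambda_2Ad)\cdot\Omega'd .$$
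Substitute $N$ from (1), and use $\tau\perp d$ and $\Omega'd\perp d$. The result is
$$\sigma^L=\mu_4A+M(d)\nabla u-\Gamma(d)^*\tau,\qquad \Gamma(d)^*\tau=\Gamma(d)^*\Delta d.\tag{4}$$
Put $\nu=\mu_4/2$. When $|d|=1$ and $\operatorname{div}u=0$, system (1) is therefore equivalent to
$$
\begin{aligned}
u_t+\nabla P&=\operatorname{div}S,&\quad S&=\nu\nabla u+M(d)\nabla u-\Gamma(d)^*\Delta d-u\otimes u-\nabla d\odot\nabla d,\\
d_t&=R,& R&=\gamma\Delta d+\Gamma(d)\nabla u+\gamma\chi(d)|\nabla d|^2d-u\cdot\nabla d .
\end{aligned}\tag{5}
$$
System (5) also makes sense for $\mathbb R^3$-valued $d$.

Set $w=\nabla d$, so that $\operatorname{div}w=\Delta d$, and differentiate the second equation. Then $U=(u,w)$ solves
$$U_t+(\nabla P,0)=\operatorname{div}\big(a(d)\nabla U+q(d,U)\big).\tag{6}$$
Here $q$ is quadratic in $U$, with smooth bounded coefficients. The coefficient $a$ is smooth and bounded, and is defined by
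$$
\begin{aligned}
a(y)\nabla U:\nabla U'={}&\nu\nabla u:\nabla u'+M(y)\nabla u:\nabla u'+\gamma\nabla w:\nabla w'\\
&+\operatorname{div}w'\cdot\Gamma(y)\nabla u-\operatorname{div}w\cdot\Gamma(y)\nabla u' .
\end{aligned}
$$
The second line is skew. Hence, for all $y$ and $\xi$,
$$a(y)\xi:\xi\ge c_0|\xi|^2,\qquad c_0=\min(\nu,\gamma).\tag{7}$$

When $|d|=1$, the only cubic term in $\operatorname{div}q$ is $\gamma|\nabla d|^2\nabla d$. Since $|\nabla d|^2=-d\cdot\Delta d$, we get
$$|\operatorname{div}q(d,U)|\le C|U||\nabla U|.\tag{8}$$

We write $\Pi$ for the Leray projection. On pairs $(u,w)$ it acts on $u$ and leaves $w$ unchanged.

## 3. Regularity

In the next lemma $V=(v,w)$ takes values in the same space as $U$. It may also be a finite list of such fields, with $a$ and $\Pi$ acting on each entry.

**Lemma 1.** *On $\mathbb R^2\times(0,T)$, let $a=a(x,t)$ be bounded and satisfy (7). Let $V\in\mathcal E$ vanish for $t$ near $0$, with $\operatorname{div}v\in\mathcal E$. Suppose that*
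$$V_t+(\nabla p,0)=\operatorname{div}(a\nabla V)+F,\qquad |\nabla a|\le g,\qquad |F|\le g|\nabla V|+f,$$
*where $g\in L^4$ and $f,p\in L^2$. Then*
$$\|\nabla V\|_{\mathcal E}\le C\big(\|f\|_{L^2}+\|\operatorname{div}v\|_{\mathcal E}\big),$$
*with $C$ depending only on $T$, $c_0$, $\sup|a|$ and $\|g\|_{L^4}$.*

*Proof.* Let $Y=V-\Pi V$. Then $\nabla Y=(\nabla^2\Delta^{-1}\operatorname{div}v,0)\in\mathcal E\subset L^4$, so $g|\nabla Y|$ and $\operatorname{div}(a\nabla Y)$ lie in $L^2$. Replacing $V$ by $\Pi V$ and enlarging $f$ accordingly, we may assume
$$V=\Pi V,\qquad V_t=\Pi\big(\operatorname{div}(a\nabla V)+F\big).$$

For $\varepsilon>0$ set
$$W=(1-\varepsilon\Delta)^{-1}V,\qquad Z=(\nabla W,\sqrt\varepsilon\,\Delta W).$$
Then $\langle V,-\Delta W\rangle=\|Z\|^2$. The field $-\Delta W=(V-W)/\varepsilon$ is fixed by $\Pi$ and lies in $L^2_tH^1_x\cap L^4$, while $F\in L^{4/3}+L^2$. So we may test with it, justifying the chain rule by mollification in $x$:
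$$\tfrac12\tfrac{d}{dt}\|Z\|^2=\langle a\nabla V,\nabla\Delta W\rangle-\langle F,\Delta W\rangle .$$

Insert $\nabla V=\nabla W-\varepsilon\nabla\Delta W$, and integrate by parts in the term containing $\nabla W$:
$$
\begin{aligned}
\langle a\nabla V,\nabla\Delta W\rangle
&=-\sum_j\big\langle a\nabla\partial_jW+(\partial_ja)\nabla W,\nabla\partial_jW\big\rangle-\varepsilon\langle a\nabla\Delta W,\nabla\Delta W\rangle\\
&\le-c_0\|\nabla Z\|^2+C\int g|Z||\nabla Z| .
\end{aligned}
$$
The same substitution gives
$$|F||\Delta W|\le g|\nabla W||\Delta W|+\varepsilon g|\nabla\Delta W||\Delta W|+f|\Delta W|\le C(g|Z|+f)|\nabla Z|.$$
By Ladyzhenskaya's inequality,
$$\int g|Z||\nabla Z|\le C\|g\|_4\|Z\|^{1/2}\|\nabla Z\|^{3/2}.$$
Young's inequality now yields
$$\tfrac{d}{dt}\|Z\|^2+c_0\|\nabla Z\|^2\le C\|g\|_4^4\|Z\|^2+C\|f\|^2 .$$
Apply Gronwall's inequality and let $\varepsilon\to0$. ∎

**Proof of Theorem A.** In this proof "loc" refers to the sets $O'\times(\delta,T)$ with $O'\Subset O$ and $\delta>0$. If $O=\mathbb R^2$, we instead take $O'=\mathbb R^2$ and all spatial cutoffs equal to $1$. In that case $P=\Delta^{-1}\operatorname{div}\operatorname{div}S$, so $\|P\|_{L^2}$ is controlled by $\|U\|_{\mathcal E}$.

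*(a)* Suppose that $U,\dots,\nabla^kU\in\mathcal E_{\rm loc}$, which holds for $k=0$. We show that $\nabla^{k+1}U\in\mathcal E_{\rm loc}$. We already know that $\nabla^{k+1}U\in L^2_{\rm loc}$ and $\nabla^kU\in L^4_{\rm loc}$. Also $\nabla^jU\in L^p_{\rm loc}$ for $j<k$ and $2\le p<\infty$.

*Products.* A *monomial of weight $n$* is a product $b(d)\nabla^{j_1}U\cdots\nabla^{j_l}U$ with $b$ smooth, $l\ge1$ and $\sum(j_i+1)=n$. Differentiation raises the weight by one, since $\nabla d$ is part of $U$.

Every monomial of weight at most $k+3$ lies in $L^2_{\rm loc}$, except possibly those of the forms
$$b\,\nabla^{k+2}U,\qquad b\,U\nabla^{k+1}U,\qquad\text{and, if }k=0,\quad b\,UUU .$$
For $l=1$ this is clear. For $l=2$, both factors lie in $L^4_{\rm loc}$. For $l\ge3$ and $k\ge1$, we have $\sum j_i\le k$, so at most one factor has order $k$ and Hölder's inequality applies.

*Pressure.* The stress $S$ is a sum of monomials of weight $2$, so $S,\dots,\nabla^kS\in L^2_{\rm loc}$. Since $\Delta P=\operatorname{div}\operatorname{div}S$ and $P\in L^2$, interior estimates give $\nabla^kP\in L^2_{\rm loc}$.

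*Differentiation.* With $a=a(d)$, equation (6) gives
$$\partial_t\nabla^kU+(\nabla\nabla^kP,0)=\operatorname{div}(a\nabla\nabla^kU)+F_k .$$
Here $F_k$ is a sum of monomials of weight $k+3$ with $l\ge2$. By the product estimate, or by (8) if $k=0$,
$$|F_k|\le C|U||\nabla^{k+1}U|+f_k,\qquad f_k\in L^2_{\rm loc}.$$

*Localization.* Take a cutoff $\eta\in C_c^\infty(O\times(0,T])$. Then $V=\eta\nabla^kU$ solves the equation of Lemma 1 with $p=\eta\nabla^kP$ and
$$F=\eta F_k+\eta_t\nabla^kU+(\nabla^kP\,\nabla\eta,0)-(a\nabla\nabla^kU)\cdot\nabla\eta-\operatorname{div}\big(a(\nabla\eta\otimes\nabla^kU)\big).$$
We have $|\nabla a|\le C|U|$ and $|U||\nabla^kU|\in L^2_{\rm loc}$. Hence $|F|\le C|U||\nabla V|+f$ with $f\in L^2$. Also $\operatorname{div}v=\nabla\eta\cdot\nabla^ku\in\mathcal E$.

Extend the coefficient to the plane as $\zeta a+(1-\zeta)c_0\mathrm{Id}$, where $\zeta\in C_c^\infty(O;[0,1])$ equals $1$ on the spatial support of $\eta$. Lemma 1 applies with $g=C(\zeta|U|+|\nabla\zeta|)$ and gives $\nabla V\in\mathcal E$. This completes the induction.

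By (5), all spatial derivatives of $u_t$ and $d_t$ now lie in $L^2_{\rm loc}$. The embedding $H^1_tH^2_x\subset C^{1/2}_tC^0_x$, applied to each spatial derivative, gives (a). Every step comes with the stated bounds.

*(b)* Let $X_j$ be the space of $f$ with $\partial_t^i\nabla^kf\in L^2_{\rm loc}$ for all $i\le j$ and all $k$. We have shown that $U\in X_1$ and $d_t\in X_0$.

Suppose that $U\in X_j$ and $d_t\in X_{j-1}$, where $j\ge1$. Derivatives of $U$ and $d$ involving fewer than $j$ time derivatives are then locally bounded. So $S,R\in X_j$ by the Leibniz rule. Under either hypothesis of (b), the equation $\Delta P=\operatorname{div}\operatorname{div}S$ gives $P\in X_j$. Then (5) gives $U\in X_{j+1}$ and $d_t\in X_j$. Induction proves (b). ∎

## 4. Strong solutions

Call a solution *strong on $[t_0,T)$* if $(u,d-e_0)\in C([t_0,T);L^2\times H^1)$ and it is suitable on $\mathbb R^2\times(t_0,t_1)$ for every $t_1<T$. By Theorem A, it is smooth for $t>t_0$.

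We use the following observation twice. If $b\in L^2$ in space-time and $\rho(0)=0$, then
$$\tfrac12\tfrac d{dt}\|\rho\|^2+\gamma\|\nabla\rho\|^2\le\int b\rho^2\quad\Longrightarrow\quad\rho\equiv0.\tag{9}$$
Indeed, $\int b\rho^2\le\gamma\|\nabla\rho\|^2+C\|b\|^2\|\rho\|^2$, and Gronwall's inequality applies.

**Proposition 2.** *For data as in Theorem B, there is a strong solution on some interval $[0,T)$.*

*Proof.* Consider
$$u_t=J_n\Pi\operatorname{div}S,\qquad d_t=J_nR,\qquad (u,d-e_0)(0)=J_n(u_0,d_0-e_0).$$
This is a locally Lipschitz ODE for $(u,d-e_0)$ in $J_nL^2$. Its solution satisfies $U_t=J_n\Pi\operatorname{div}(a\nabla U+q)$.

Let $U_0=(u_0,\nabla d_0)$. Put $Y=J_mU_0$ with $m\le n$, and test with $V=U-Y$. By (7) and the bound $|q|\le C|U|^2$,
$$\tfrac12\tfrac d{dt}\|V\|^2+c_0\|\nabla V\|^2\le C\big(\|\nabla Y\|+\|Y\|_4^2+\|V\|_4^2\big)\|\nabla V\|.$$
Therefore
$$\tfrac d{dt}\|V\|^2+c_0\|\nabla V\|^2\le C_1\|V\|\|\nabla V\|^2+C_Y,$$
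where $C_1$ depends only on the $\mu_i$, and $C_Y>0$ is independent of $n$.

Put $\delta=c_0/(2C_1)$ and fix $m$ with $\|U_0-Y\|\le\delta/2$. As long as $\|V\|\le\delta$, we have
$$\|V(t)\|^2+\frac{c_0}2\int_0^t\|\nabla V\|^2\le\frac{\delta^2}4+C_Yt .$$
By continuity this persists up to $T=\delta^2/(2C_Y)$. So $U$ is bounded in $\mathcal E$, and $S,R$ are bounded in $L^2$, uniformly in $n$. In particular the ODE solutions exist on $[0,T]$.

By Aubin–Lions, $U$ and $d$ converge along a subsequence in $L^2_{\rm loc}$ and almost everywhere, while $\nabla U$ converges weakly in $L^2$. The coefficients in (5) are bounded and continuous, so $S$ and $R$ converge weakly in $L^2$ to the corresponding expressions for the limit.

The limit solves (5) with the given data and with $P=\Delta^{-1}\operatorname{div}\operatorname{div}S\in L^2$. Continuity in time follows from $U\in L^2_tH^1_x$, $U_t\in L^2_tH^{-1}_x$ and $d_t\in L^2$.

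It remains to show that $|d|=1$. Let $\rho=|d|^2-1$. Since $d-e_0\in L^\infty_tL^4_x$, we have $\rho\in L^2_tH^1_x$ and $\rho_t\in L^2_tH^{-1}_x$. Since $d\cdot\Gamma(d)\nabla u=0$,
$$\rho_t+u\cdot\nabla\rho-\gamma\Delta\rho=2\gamma|\nabla d|^2\big(\chi(d)|d|^2-1\big).$$
The right side is at most $C|\nabla d|^2|\rho|$ in absolute value. So (9) gives $\rho=0$. ∎

**The energy law.** For a strong solution put
$$E=\|U\|^2,\qquad D=\|\nabla u\|^2+\|\tau\|^2 .$$
Test (5) with $(u,-\Delta d)$. The two terms containing $\Gamma$ cancel. The elastic stress cancels the transport of $d$, because
$$\operatorname{div}(\nabla d\odot\nabla d)=\tfrac12\nabla|\nabla d|^2+\Delta d\cdot\nabla d .$$
Since $\tau\cdot\Delta d=|\tau|^2$ and $M\ge0$, we obtain
$$E(t)+2c_0\int_s^tD\le E(s)\qquad(s\le t).\tag{10}$$

From now on constants may depend on the initial energy. The identity $|\Delta d|^2=|\tau|^2+|\nabla d|^4$, Ladyzhenskaya's inequality and the director equation give
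$$\|\nabla U\|^2=D+\|\nabla d\|_4^4,\qquad \|u\|_4^2+\|d_t+u\cdot\nabla d\|\le CD^{1/2}.\tag{11}$$
Thus, on a bounded time interval, $\int\|\nabla d\|_4^4\,dt$ controls $\|U\|_{\mathcal E}$.

Put $S_0=S+\nabla d\odot\nabla d$. By (4) and (11),
$$u_t=\Pi(\operatorname{div}S_0-\tau\cdot\nabla d),\qquad \|S_0\|+\|\tau\cdot\nabla d\|_1\le CD^{1/2}.$$
Since $\|J_nf\|\le Cn\|f\|_1$ in the plane, it follows that
$$\|J_nu_t\|\le CnD^{1/2},\qquad \|J_nd_t\|\le C(D^{1/2}+n).\tag{12}$$
Finally, the transport term drops out when $d_t$ is paired with $d-e_0$. Hence
$$\|d(t)-e_0\|\le\|d(s)-e_0\|+C\int_s^tD^{1/2}.\tag{13}$$

## 5. Bubbles and global existence

**Proposition 3.** *Let $(u,d)$ be strong on $[t_0,T)$, where $T\le\infty$, and suppose that $\int_{t_0}^T\|\nabla d\|_4^4\,dt=\infty$. Every sequence $t_m\uparrow T$ has a subsequence for which there are $x_m$, $r_m$ and a bubble $\omega$ with*
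$$(u_m,d_m)\to(0,\omega)\quad\text{in }C^\infty_{\rm loc}(\mathbb R^2\times(-\infty,0]).$$
*If $T<\infty$, then $r_m\to0$.*

*Proof.* The quantities $E$, $\int D\,dt$ and $\iint|\nabla d|^4$ are invariant under (2). For $K\ge1$ and large $m$, let $\ell_m(K)$ be the least $\ell$ with
$$\int_{t_m-\ell}^{t_m}\|\nabla d\|_4^4\,dt=K .$$
The integral diverges at $T$, so $t_m-\ell_m(K)\to T$. By (10), the integral of $D$ over $[t_m-\ell_m(K),t_m]$ tends to $0$.

*Step 1: $\ell_m(K)/\ell_m(1)\to K$.* Rescale $[t_m-\ell_m(K),t_m]$ to $[-1,0]$, and suppress the index $m$. By (11), $\|\Delta d\|_{L^2}$ is bounded and $\|u\|_{L^4}\to0$. Hence $\|d_t\|_{L^2}\to0$, again by (11).

Let $\bar d$ be the time average of $d$ over $[-1,0]$, and put $z=d-\bar d$. Then $\|z\|_{L^2}\le\|z_t\|_{L^2}\to0$, and $\|\Delta z\|_{L^2}$ is bounded. So
$$\sup_t\|\nabla z\|^2\le\int_{-1}^0\Big(\|\nabla z\|^2+\Big|\tfrac d{dt}\|\nabla z\|^2\Big|\Big)dt\le\big(\|z\|_{L^2}+2\|z_t\|_{L^2}\big)\|\Delta z\|_{L^2}\to0 .$$
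Ladyzhenskaya's inequality gives $\|\nabla z\|_{L^4}\to0$. Thus, uniformly in $s\in[0,1]$,
$$\|\nabla d\|_{L^4(\mathbb R^2\times(-s,0))}=s^{1/4}\|\nabla\bar d\|_4+o(1).$$
Taking $s=1$ gives $\|\nabla\bar d\|_4^4\to K$. Taking $s=\ell_m(1)/\ell_m(K)$ then gives $sK\to1$.

*Step 2: compactness.* Use (2) with $r_m^2=\ell_m(1)$. By Step 1, for each $K$ and all large $m$, the rescaled solution is defined on $[-K,0]$ and satisfies
$$\int_{-K}^0\|\nabla d_m\|_4^4\,dt\le K+1.$$
By (11) and Theorem A, each of its derivatives is bounded on $\mathbb R^2\times[-K+1,0]$, uniformly in large $m$. Moreover,
$$1=\int_{-1}^0\|\nabla d_m\|_4^4\,dt\le E(t_0)\sup_{\mathbb R^2\times[-1,0]}|\nabla d_m|^2 .$$
We can therefore choose $x_m$ so that $|\nabla d_m(0,s_m)|^2\ge1/(2E(t_0))$ for some $s_m\in[-1,0]$.

By Arzelà–Ascoli, a subsequence converges smoothly on compact sets. The limit has finite energy, a nonconstant director, and $D=0$. So its velocity and tension vanish. By (1), its director is independent of time, and is therefore a bubble. ∎

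**Proof of Theorem B.**

*Construction, and (i)–(iii).* By Proposition 2 and Zorn's lemma, there is a strong solution on an interval $[0,T_1)$ that has no proper extension. Suppose that $T_1<\infty$. Then
$$\int_0^{T_1}\|\nabla d\|_4^4\,dt=\infty.\tag{14}$$
Otherwise (11) would give $U\in\mathcal E$ and $S,R\in L^2$ up to $T_1$. The solution would then be continuous into $L^2\times H^1$ on $[0,T_1]$, and Proposition 2 would extend it.

Proposition 3 now gives the convergence in (ii). By (H1), along the subsequence,
$$\liminf_m\int_{B_r(x_m)}|U(t_m)|^2\ge\int|\nabla\omega|^2\ge8\pi .$$
Since the sequence $t_m\uparrow T_1$ was arbitrary, (3) follows.

By (10) and (13), $(u,d-e_0)$ is bounded in $L^2\times H^1$ on $[0,T_1)$. By (12), each of its truncations $J_n$ converges as $t\uparrow T_1$. So it has a weak limit, which defines $(u,d)(T_1)$. We have $\operatorname{div}u(T_1)=0$, and $|d(T_1)|=1$ by Rellich's theorem.

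For fixed $K$, the balls $B_{Kr_m}(x_m)$ have measure tending to $0$. Thus $U(t_m)$ still converges weakly to $U(T_1)$ after being set to zero on these balls. Lower semicontinuity gives
$$E(T_1)\le E_0-\int_{B_K}|\nabla\omega|^2.$$
Letting $K\to\infty$, we get $E(T_1)\le E_0-8\pi$.

Restart from $(u,d)(T_1)$ and repeat. After $L\le E_0/8\pi$ restarts, the strong solution exists for all later times.

The pieces join weakly continuously. By the bounds of Section 4, $S$ and $R$ lie in $L^2+L^\infty_tL^1_x$ up to each $T_i$. So the pieces form a global weak solution, and (10) and (13) give the stated bounds. Test functions that are only $H^1$ in space are also admissible, with time integrals taken as improper integrals at the $T_i$.

Properties (i) and (iii) hold because each piece is strong. At positive times other than the $T_i$, $U$ is continuous into $L^2$, so (3) fails there.

*(iv).* Since $D\in L^1(0,\infty)$, there are $t_k\uparrow\infty$ with $t_kD(t_k)\to0$. In particular $\|\nabla u(t_k)\|\to0$ and $\|\tau(t_k)\|\to0$. After passing to a subsequence, the assertions about $d$ follow from (10), (H1) and (H2).

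For the $L^2$ norm of $u$, take $n=t_k^{-1/2}$. The high frequencies satisfy
$$\|(1-J_n)u(t_k)\|\le t_k^{1/2}\|\nabla u(t_k)\|\to0 .$$
For fixed $s>T_L$, (12) and the Cauchy–Schwarz inequality give
$$\|J_nu(t_k)\|\le\|J_nu(s)\|+C\Big(\int_s^\infty D\Big)^{1/2}.$$
Let $k\to\infty$, so that $n\to0$, and then let $s\to\infty$. This shows that $\|u(t_k)\|\to0$.

*(v).* Suppose first that $(d_0)_3\ge0$. Then $(e_0)_3\ge0$, so $\rho=\min(d_3,0)$ satisfies $|\rho|\le|d-e_0|$. On $[0,T_1)$,
$$\partial_td_3+u\cdot\nabla d_3-\gamma\Delta d_3=\big(\gamma|\nabla d|^2+\kappa\,d\cdot Ad\big)d_3 .$$
Testing with $\rho$ and using (9) gives $d_3\ge0$. By (H1), no bubble takes values in a hemisphere. So Proposition 3 forces $\int_0^{T_1}\|\nabla d\|_4^4\,dt<\infty$.

Suppose next that $E_0\le8\pi$. If that integral diverges, Proposition 3 and (H1) give $\lim_{t\uparrow T_1}E(t)\ge8\pi$. Then $D\equiv0$ by (10). The solution is stationary, and $\|\nabla d\|_4$ is a finite constant.

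In every case (14) excludes $T_1<\infty$, and $\int_t^{t+2}\|\nabla d\|_4^4$ is bounded in $t$. By (11) and Theorem A, every derivative of $(u,d)$ is bounded on $\mathbb R^2\times[1,\infty)$. The convergence in (iv) therefore holds in $C^\infty_{\rm loc}$. ∎

## 6. The three amended clauses

Nothing in this section is used in the proofs above.

**Proposition 4.** *Let $T=T_i$ with $1\le i\le L$. Call $x_0\in\mathbb R^2$ singular if $U$ is unbounded on $B_r(x_0)\times(T-r^2,T)$ for all small $r>0$.*

*If $x_0$ is singular, there are $x_m\to x_0$, $t_m\uparrow T$, $r_m\downarrow0$ and a bubble $\omega$ such that $(u_m,d_m)\to(0,\omega)$, together with all spatial derivatives, locally uniformly on $\mathbb R^2\times(-\infty,0]$.*

*If no point is singular, all spatial derivatives of $(u,d)$ are continuous across $t=T$.*

*Proof.* Suppose that a strong solution satisfies $|U|\le\Lambda$ on $B_{2K}\times I$. We claim that its norms $\|U\|_{\mathcal E}$ and $\|P\|_{L^2}$ on $B_K\times I$ are bounded in terms of $K$, $\Lambda$, $|I|$ and $E_0$.

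For $U$, this follows from (10), the identity $\Delta d=\tau-|\nabla d|^2d$, and interior estimates. For the pressure, write
$$P=\Delta^{-1}\operatorname{div}\operatorname{div}(S_0-\nabla d\odot\nabla d).$$
Both $S_0$ and the part of $\nabla d\odot\nabla d$ inside $B_{2K}$ are bounded in $L^2$. The part outside is bounded in $L^\infty_tL^1_x$, and the kernel is bounded at distances at least $K$. This proves the claim.

If no point is singular, the claim shows that the solution is suitable across $T$ on every ball. Theorem A(a) then applies.

Now let $x_0$ be singular. We use the usual point-selection argument. Choose $(y_m,s_m)\to(x_0,T)$ with $s_m<T$ and $|U(y_m,s_m)|\ge2m^2$. Let $(x_m,t_m)$ maximize
$$\Big(\tfrac1m-\max\big\{|x-y_m|,\sqrt{s_m-t}\big\}\Big)|U(x,t)|$$
over $\overline{B_{1/m}(y_m)}\times[s_m-m^{-2},s_m]$. Put $r_m=1/|U(x_m,t_m)|$.

The maximum is at least $2m$. It follows that $U_m=(u_m,\nabla d_m)$ satisfies $|U_m|\le2$ on $B_m\times[-m^2,0]$, while $|U_m(0,0)|=1$. The rescaled integral of $D$ over $[-m^2,0]$ tends to $0$. The claim and Theorem A(a) give a convergent subsequence. As in Proposition 3, its limit is $(0,\omega)$ for a bubble $\omega$. ∎

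**Example 1** (after Serrin [Se]). Let $O$ be a disc, let $d$ be constant, and put
$$u=(h(t),0),\qquad P=-h'(t)x_1,\qquad h(t)=|t-T/2|.$$
Then $\sigma^L=0$. This is a suitable solution on $O\times(0,T)$ that is not differentiable in time.

**Example 2.** Take $\mu_1=\mu_5=\mu_6=0$, $\mu_3=-\mu_2=\frac12$, $\mu_4=2$ and $e_0=(1,0,0)$. Let
$$u=(-\partial_2\psi,\partial_1\psi),\qquad d=(\cos\theta,\sin\theta,0),$$
with $\psi$ and $\theta$ radial. Then $u\cdot\nabla\theta=0$, and $\operatorname{div}(u\otimes u+\nabla d\odot\nabla d)$ is a gradient. So (1) holds if
$$\theta_t=\Delta\theta-\tfrac12\Delta\psi,\qquad \psi_t=\Delta\psi+\tfrac12\Delta\theta .$$
One solution is
$$(\hat\theta,\hat\psi)=|\xi|^{-3/2}\mathbf 1_{\{|\xi|<1\}}\,e^{-t|\xi|^2}\Big(\sin\tfrac{t|\xi|^2}2,\ \cos\tfrac{t|\xi|^2}2\Big).$$
It defines a global strong solution with $u_0\in L^2$ and $d_0=e_0$. As $t\to\infty$, we have $\|\theta\|_\infty\to0$ and
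$$\|u(t)\|^2\sim c\,t^{-1/2},\qquad \|d(t)-e_0\|^2\sim c'\,t^{1/2},\qquad c,c'>0 .$$
Thus $u\notin L^2(0,\infty;L^2)$, and $\|d(t)-e_0\|\to\infty$. Strong solutions are unique [LTX, Theorem 1.1], so every solution with these data and properties (i)–(iii) equals this one.
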